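\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\bi}{\overline{\iota}}

\begin{document}

\title{Finite Index Embeddings of Kirchberg Algebras}
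\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finite index versions of the Kirchberg--Phillips existence theorem
and of Kirchberg's embedding theorem, and determine the indices for which they hold.
All unital embeddings of Kirchberg algebras are asymptotically unitarily equivalent
to irreducible ones of index $\lambda$ if and only if $\lambda\geq 4$.
The Cuntz algebra $\cO_2$ contains all unital Kirchberg algebras with index $\lambda$
if and only if $\lambda\geq 4$ or $\lambda=4\cos^2\frac{\pi}{4m+2}$ with $m\geq 1$.
For the same values, the least of which is $3$, any two stable Kirchberg algebras form an irreducible inclusion.
The values $4\cos^2\frac{\pi}{4m}$ are excluded by an obstruction that the fusion rules do not detect.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{J}, V. F. R. Jones showed that the index of a subfactor lies in
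$$\{4\cos^2(\pi/n);\; n\geq 3\}\cup[4,\infty],$$
and that all these values occur.
Y. Watatani \cite{W} carried the index over to $C^*$-algebras,
and M. Izumi \cite{I02} developed the theory of sectors for simple ones.
What is new in the $C^*$-case is $K$-theory.
An inclusion $\iota:B\to A$ of finite index and its conjugate $\bi$ define elements of
$KK(B,A)$ and $KK(A,B)$, and these are constrained by the fusion rules.
In \cite[Example 4.8]{I02}, Izumi used this to exclude the index $(3+\sqrt5)/2$ for many Cuntz algebras.
This leads to the question of how closely two algebras are tied together
when one of them has a given index in the other.

For Kirchberg algebras, the question has a complete answer if nothing is required of the index.
All of them embed into $\cO_2$ \cite{KP}, and embeddings between them are classified by $KK$-theory \cite{Ph}, \cite{G}.
With the index prescribed, much less is known.
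The $K$-groups of an index $2$ subalgebra of $\cO_2$ are uniquely $2$-divisible, and subalgebras with such $K$-groups
were constructed by Izumi \cite{I04} and by S. Barlak and G. Szab\'o \cite{BS}.
The closest work to ours is that of K. Kitamura \cite{K24} (see also \cite{K26}).
He proved that every unital Kirchberg algebra has an irreducible endomorphism of any index $\lambda\geq4$.
He also realized modules over a fusion ring as $K$-groups
when a certain integer acts invertibly on them, and studied the optimal such integer for the indices $4\cos^2(\pi/p)$ with $p$ prime.

The purpose of this paper is to find the indices at which the two theorems on embeddings quoted above remain true.
We first show that there is no constraint at all for $\lambda\geq 4$.
Any two stable Kirchberg algebras, together with any pair of $KK$-classes between them,
come from an irreducible inclusion of index $\lambda$ and its conjugate (Theorem \ref{free}).
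Consequently every unital embedding is a limit of irreducible embeddings of index $\lambda$,
and this fails for each $\lambda<4$ (Corollary \ref{dense}).

Below $4$, the behavior depends on $n$ modulo $4$.
Our main result is that $\cO_2$ contains every unital Kirchberg algebra with index $\lambda$ exactly when $\lambda$ belongs to
\begin{equation}\label{Lambda}
\Lambda=\Big\{4\cos^2\frac{\pi}{4m+2};\; m\geq 1\Big\}\cup[4,\infty),
\end{equation}
and that any two stable Kirchberg algebras form an irreducible inclusion at these indices (Theorem \ref{main}).
For instance, $\cO_\infty$ is a subalgebra of $\cO_2$ of index $3$.
The fusion rules allow an embedding of $\cO_\infty$ into $\cO_2$ for all even $n$,
and for multiples of $4$ we rule it out by a further obstruction.
Unless $8$ divides $n$, we list all Kirchberg subalgebras of $\cO_2$ of index $4\cos^2(\pi/n)$ up to isomorphism of the subalgebra (Theorem \ref{list}).
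When $8$ divides $n$, we obtain a sharp bound on the $2$-torsion, but not a complete list.

We construct our examples first among non-simple algebras, where mapping cones and inductive limits are available.
We then make them simple by a theorem of Kitamura \cite{K24}, which is formulated in
the equivariant $KK$-theory of Y. Arano, K. Kitamura, and Y. Kubota \cite{AKK}.
This two step strategy is Kitamura's, and so is the idea that the polynomial ring accounts for the flexibility at $\lambda\geq4$.
Below $4$, both the constructions and the obstruction come from the module category of type $D$ (see \cite{KO}).
They do not require any prime to be inverted in advance.

\section{Preliminaries}
Apart from multiplier algebras, all $C^*$-algebras are separable.
We write $\K$ for the compact operators, $SE$ for the suspension of $E$, and $1_E$ for the unit of $KK(E,E)$.
We compose $KK$-classes from right to left, and call $E$ \textit{contractible} if $1_E=0$.
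The index of an inclusion of simple $C^*$-algebras is that of its minimal conditional expectation \cite[Section 4]{I02}.
An inclusion $B\subset A$ is irreducible if $M(A)\cap B'=\C$.

\subsection{Kirchberg algebras}
A Kirchberg algebra is a simple, nuclear, purely infinite $C^*$-algebra.
We use the following parts of the Kirchberg--Phillips theorem \cite{Ph}, \cite{G}.
Between stable Kirchberg algebras, every $KK$-class is represented by a non-zero homomorphism,
and every $KK$-equivalence by an isomorphism.
Two unital homomorphisms between Kirchberg algebras with the same $KK$-class are asymptotically unitarily equivalent.

\begin{lemma}\label{corner}
Let $A$ and $B$ be unital Kirchberg algebras, and let $\iota:B\otimes\K\to A\otimes\K$ be an irreducible embedding of index $\lambda$
with $\iota_*[1]=[1]$ in $K_0$.
Then there is a unital irreducible embedding $B\to A$ of index $\lambda$ with the same $KK$-class.
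\end{lemma}

\begin{proof}
Let $e\in\K$ be a minimal projection.
Cutting down by $\iota(1\otimes e)$ preserves the index and the relative commutant \cite[Lemma 2.11, Remark 2.12]{I02}.
This projection and $1\otimes e\in A\otimes\K$ are non-zero and have the same $K_0$-class.
They are therefore equivalent, as $A$ is purely infinite and simple.
\end{proof}

\subsection{Temperley--Lieb--Jones categories}
Let $\delta\geq 2$ or $\delta=2\cos(\pi/n)$.
We denote by $\cT$ the unitary tensor category generated by an object $X$ and an isometry
$r:\mathbf{1}\to X\otimes X$ with $(r^*\otimes 1)(1\otimes r)=\delta^{-1}$.
Any pair $(X,r)$ with this property in a $C^*$-tensor category defines a tensor functor from $\cT$,
and a non-zero such pair can exist only for the above values of $\delta$ \cite{J}, \cite{We}.
Define polynomials by
$$U_0=1,\quad U_1=t,\quad U_{j+1}=tU_j-U_{j-1}.$$
Then $U_j$ has the parity of $j$, and $U_{2i}(0)=(-1)^i$.
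The simple objects $X_j$ of $\cT$ are self-conjugate, and $[X_j]=U_j([X])$.
The parity of $j$ grades $\cT=\cT_0\oplus\cT_1$.

If $\delta\geq 2$, then $j$ runs over all non-negative integers.
If $\delta=2\cos(\pi/n)$, then $0\leq j\leq k:=n-2$, and the fusion ring is $\Z[t]/(U_{n-1})$.
In this case $X_k\otimes X_j\cong X_{k-j}$, and $\cT$ has a unitary braiding.
If $k$ and $j$ are even, $X_{k/2}$ occurs exactly once in $X_j\otimes X_{k/2}$.

\subsection{Graded actions}
Let $\Mod(E)$ be the category of countably generated Hilbert $E$-modules.
Following \cite[Section 2]{AKK}, an action of $\cT$ on $E$ is a $\cT$-module structure on $\Mod(E)$.
Each functor $Z\otimes\cdot$ is then given by a dualizable correspondence.
The left action on such a correspondence is by compact operators \cite{KPW},
so it has a class $[Z]\in KK(E,E)$.
These classes obey the fusion rules.

\begin{definition}
A \textit{graded $\cT$-algebra} is a $C^*$-algebra $E=E_0\oplus E_1$ with an action of $\cT$
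such that $X\otimes\cdot$ interchanges $\Mod(E_0)$ and $\Mod(E_1)$.
We write $E^\#$ for $E$ with the opposite grading.
A \textit{morphism} $E\to E'$ is a $\cT$-module functor that preserves the grading and is
given by a full non-degenerate correspondence with compact left action.
\end{definition}

Direct sums of graded $\cT$-algebras, and their tensor products with nuclear $C^*$-algebras, are again graded $\cT$-algebras.
A graded semisimple module category is regarded as a graded $\cT$-algebra with one summand $\C$ for each simple object.

A concrete way to obtain an action is from a \textit{$\delta$-system} $(E,\rho,R)$.
By this we mean a non-degenerate endomorphism $\rho$ of $E=E_0\oplus E_1$ that interchanges the summands,
together with an isometry $R\in M(E)$ such that
$$Ra=\rho^2(a)R\quad(a\in E),\qquad R^*\rho(R)=\delta^{-1}.$$
By \cite[Lemma 4.4]{I02}, an inclusion $\iota:B\to A$ of stable simple $C^*$-algebras of index $\delta^2$
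gives a $\delta$-system on $B\oplus A$ with $\rho=\iota\oplus\bi$.
This is true whatever its principal graph may be.

\begin{lemma}\label{cone}
Let $\Phi:E\to E'$ be a morphism of graded $\cT$-algebras.
\begin{itemize}
\item[$(1)$] There are a graded $\cT$-algebra $C(\Phi)$ and an exact triangle
$$SE'\longrightarrow C(\Phi)\longrightarrow E\xrightarrow{[\Phi]}E'$$
in $KK$, whose maps preserve the grading and commute with $[X]$.
\item[$(2)$] If $E'=E$, there is a graded $\cT$-algebra $E[\Phi^{-1}]$ whose $K$-theory, as a graded group, is
the inductive limit of $K_*(E)$ under $\Phi_*$.
\end{itemize}
Both constructions preserve nuclearity and the bootstrap class.
\end{lemma}

\begin{proof}
Let $H$ be the direct sum of countably many copies of the Hilbert module $E$.
The module $X\otimes H$ is full, countably generated, and isomorphic to its own infinite multiple.
Thus there is a unitary $u:X\otimes H\to H$ \cite[Proposition 7.4]{La}.
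The formulas
$$\rho(a)=u(1\otimes a)u^*,\qquad R=u(1\otimes u)(r\otimes 1)$$
make $\K(H)$ a $\delta$-system that is equivariantly Morita equivalent to $E$.

The module $H'=\Phi(H)$ is full as well.
Let $u'$ be the composition of the structure unitary $X\otimes\Phi(H)\to\Phi(X\otimes H)$ with $\Phi(u)$.
It defines a $\delta$-system $(\K(H'),\rho',R')$ in the same way.
The functor $\Phi$ restricts to a non-degenerate homomorphism $\varphi:\K(H)\to\K(H')$ with
$\varphi\rho=\rho'\varphi$ and $\varphi(R)=R'$.

For (1), we let $C(\Phi)$ be the mapping cone of $\varphi$, with $\rho$ and $R$ defined pointwise.
For (2), we repeat the construction starting from $(H',u')$, and take the inductive limit of the resulting $\delta$-systems.
\end{proof}

When $\delta<2$, the braiding makes $Z\otimes\cdot$ a module functor for each non-zero $Z\in\cT$.
It is a morphism $E\to E$ if $Z$ is even, and a morphism $E^\#\to E$ if $Z$ is odd.
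In both cases its $KK$-class is $[Z]$.

\subsection{Passing to simple algebras}
For a $Q$-system $Q$ in a unitary tensor category $\cC$ acting on $D$,
let $D\rtimes Q$ be the $C^*$-algebra whose Hilbert modules are the $Q$-modules in $\Mod(D)$ \cite{CHJP}, \cite{AKK}.
An action is \textit{outer} if the tensor functor into correspondences is fully faithful.
We rely on the following two results.

\begin{theorem}\label{quoted}
Let $\cC$ be a countable unitary tensor category.
\begin{itemize}
\item[$(1)$] \textup{(\cite[Theorem 1.1]{K24})} Every action of $\cC$ on a nuclear $C^*$-algebra is
$KK^{\cC}$-equivalent to an outer action on a unital Kirchberg algebra.
\item[$(2)$] \textup{(\cite[Sections 4 and 5]{AKK})} For a $Q$-system $Q$ in $\cC$, the construction $D\mapsto D\rtimes Q$
extends to a functor on $KK^{\cC}$.
Every morphism of $KK^{\cC}$ is a product of classes of equivariant homomorphisms,
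inverses of such classes, and equivariant Morita equivalences.
\end{itemize}
\end{theorem}

\begin{proposition}\label{model}
Let $E$ be a nuclear graded $\cT$-algebra.
Then there are an irreducible inclusion $\iota:B\to A$ of stable Kirchberg algebras of index $\delta^2$,
and $KK$-equivalences $E_0\to B$ and $E_1\to A$ that carry the two components of $[X]$ to $[\iota]$ and $[\bi]$.
The principal graph is $A_\infty$ if $\delta\geq2$, and $A_{n-1}$ if $\delta=2\cos(\pi/n)$.
\end{proposition}

\begin{proof}
Consider the $Q$-system $Q=X\otimes X$ in $\cT_0$.
The functor $X\otimes\cdot$ identifies $\Mod(E_1)$ with the category of $Q$-modules in $\Mod(E_0)$.
Hence $E_1$ is Morita equivalent to $E_0\rtimes Q$, and the two components of $X$ become induction and restriction.

Apply Theorem \ref{quoted}, (1) to the action of $\cT_0$ on $E_0$, and call the resulting Kirchberg algebra $D$.
We set $B=D\otimes\K$ and $A=(D\rtimes Q)\otimes\K$.
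The index of $B\subset A$ is $d(Q)=\delta^2$.
Since the action is outer, the higher relative commutants are the Temperley--Lieb algebras, and in particular the inclusion is irreducible.
Therefore $A$ is simple and purely infinite \cite[Theorems 3.3 and 3.9]{I02}.
It is nuclear, being the range of a conditional expectation from the basic construction, which is Morita equivalent to $B$.

By Theorem \ref{quoted}, (2), the $KK^{\cT_0}$-equivalence $E_0\to D$ induces a $KK$-equivalence $E_0\rtimes Q\to D\rtimes Q$.
Induction and restriction commute with equivariant homomorphisms and Morita equivalences,
hence with all morphisms of $KK^{\cT_0}$.
This proves the assertion about $[\iota]$ and $[\bi]$.
\end{proof}

\section{Index at least four}
The construction in this section is an equivariant form of the standard resolution of a module over a polynomial ring.
No universal coefficient theorem is assumed.

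\begin{theorem}\label{free}
Let $A$ and $B$ be stable Kirchberg algebras, $x\in KK(B,A)$, $y\in KK(A,B)$, and $\lambda\geq4$.
Then there is an irreducible embedding $\iota:B\to A$ of index $\lambda$ with principal graph $A_\infty$
such that $[\iota]=x$ and $[\bi]=y$.
\end{theorem}

\begin{proof}
Let $\delta=\sqrt\lambda$.
We grade $D=B\oplus A$ by $D_0=B$ and $D_1=A$, and set $z=x+y\in KK(D,D)$.
Choose non-zero homomorphisms $B\to A$ and $A\to B$ representing $-x$ and $-y$.
Let $\psi$ be the functor on $\Mod(D)$ that they induce.

Let $L$ be the $c_0$-direct sum of copies of $D$ indexed by $j\geq 0$.
We write its Hilbert modules as $\bigoplus_jX_j\otimes H_j$ with $H_j\in\Mod(D)$.
Let $\cT$ act on the first factor, and give $X_j\otimes H$ the degree $j+\deg H$ modulo $2$.
Then
$$\Theta(Z\otimes H)=\big((Z\otimes X)\otimes H\big)\oplus\big(Z\otimes\psi(H)\big)$$
defines a morphism $\Theta:L^\#\to L$.

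Let $t=[X]\in KK(L,L)$, and let $i_j\in KK(D,L)$ be the class of the inclusion of the $j$-th summand.
The $i_j$ exhibit $L$ as a coproduct in $KK$ \cite{RS}.
We have $i_j=U_j(t)i_0$.
The change of basis from $\{U_j\}$ to $\{t^j\}$ is unitriangular over $\Z$,
so the classes $t^ji_0$ also exhibit $L$ as a coproduct.
In terms of them,
$$[\Theta]\,t^ji_0=t^{j+1}i_0-t^ji_0z.$$
Define $\ev\in KK(L,D)$ and $s\in KK(L,L)$ by
$$\ev\,t^ji_0=z^j,\qquad s\,t^ji_0=\sum_{l=0}^{j-1}t^{j-1-l}i_0z^l.$$
Evaluating on each $t^ji_0$, we find
$$\ev\,[\Theta]=0,\quad \ev\, i_0=1_D,\quad s[\Theta]=1_L,\quad [\Theta]s+i_0\,\ev=1_L,\quad \ev\,t=z\,\ev.$$
Thus $[\Theta]$ is a split monomorphism with cokernel $\ev$, and $\ev$ preserves the grading.

It follows that the map $\kappa:SL\to C(\Theta)$ of Lemma \ref{cone}, (1) is a cokernel of $S[\Theta]$.
Hence there is a graded $KK$-equivalence $\gamma:SD\to C(\Theta)$ with $\gamma\,(S\ev)=\kappa$.
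Since
$$[X]\,\gamma\,(S\ev)=[X]\,\kappa=\kappa\,(St)=\gamma\,(Sz)(S\ev)$$
and $S\ev$ is a split epimorphism, we get $[X]\gamma=\gamma\,(Sz)$.
By Bott periodicity, the nuclear graded $\cT$-algebra $SC(\Theta)$ is $KK$-equivalent to $B\oplus A$,
with $[X]$ corresponding to $x+y$.
Proposition \ref{model} and the Kirchberg--Phillips theorem complete the proof.
\end{proof}

\begin{corollary}\label{dense}
For $\lambda\geq 1$, the following are equivalent:
\begin{itemize}
\item[$(1)$] Every unital homomorphism between Kirchberg algebras is asymptotically unitarily equivalent to
an irreducible embedding of index $\lambda$.
\item[$(2)$] $\lambda\geq4$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (2), and let $\varphi$ be a unital homomorphism.
Theorem \ref{free} with $x=[\varphi]$ and Lemma \ref{corner} give a unital irreducible embedding of index $\lambda$
with the same $KK$-class as $\varphi$.
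This implies (1).

Conversely, suppose that $\cO_\infty$ embeds unitally into $M_4(\cO_\infty)$ with index $4\cos^2(\pi/n)$.
On the direct sum $\Z\oplus\Z$ of their $K_0$-groups, $[X]$ acts by a matrix
$\left(\begin{smallmatrix}0&y\\4&0\end{smallmatrix}\right)$ with $y\in\Z$.
This matrix is annihilated by $U_{n-1}$, whose roots are simple and lie in $(-2,2)$.
Hence $y=0$, and the matrix is both diagonalizable and a non-zero nilpotent, which is impossible.
\end{proof}

\section{Index less than four}
In this section $\delta=2\cos(\pi/n)$ with $n\geq 4$, and $k=n-2$.

\subsection{The module category of type $D$}
Assume that $n$ is even, and set $\sigma=X_k$ and $Y=X_{k/2}$.
Then $\sigma$ is an even object with $\sigma\otimes\sigma\cong\mathbf{1}$ and $\sigma\otimes Y\cong Y$.
The multiples of $Y$ form a module category of rank one over the subcategory generated by $\sigma$,
so the associator of this subcategory is trivial.
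Therefore $\Gamma=\mathbf{1}\oplus\sigma$ is a $Q$-system, the group algebra of $\Z/2\Z$.

Let $\cM$ be $\cT$ regarded as a left module over itself, and let $\cN$ be the category of right $\Gamma$-modules in $\cT$.
Both are graded, and $F(Z)=Z\otimes\Gamma$ is a morphism $\cM\to\cN$.
We have
\begin{equation}\label{hom}
\Hom_\Gamma(F(Z),F(Z'))=\Hom(Z,Z')\oplus\Hom(Z,Z'\otimes\sigma).
\end{equation}
Let $\theta$ be the symmetry of $\cN$ that acts by $1$ and $-1$ on the two summands.
The next lemma is well known \cite{KO}, and we include the proof for convenience.

\begin{lemma}\label{D}
The following hold:
\begin{itemize}
\item[$(1)$] The simple objects of $\cN$ are $F(X_j)\cong F(X_{k-j})$ for $j<k/2$, and two objects $Y^{\pm}$ with
$F(Y)\cong Y^+\oplus Y^-$. The symmetry $\theta$ interchanges $Y^+$ and $Y^-$.
\item[$(2)$] $X\otimes Y^{\pm}\cong F(X_{k/2-1})$. In particular, $w=[Y^+]-[Y^-]$ satisfies $[X]w=0$.
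\item[$(3)$] The multiplicity of $Y^+$ in $X_j\otimes Y^+$ is $1$ if $4$ divides $j$, and $0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(1). Every $\Gamma$-module is a summand of a free one, so the list follows from (\ref{hom}).
The endomorphism algebra of $F(Y)$ is spanned by $1$ and a self-adjoint unitary whose sign is changed by $\theta$.
Its spectral projections define $Y^\pm$, and each of these has underlying object $Y$.

(2). Both sides have underlying object $X_{k/2-1}\oplus X_{k/2+1}$.
By adjunction, the simple module $F(X_{k/2-1})$ has a non-zero map to $X\otimes Y^\pm$.

(3). For odd $j$, the multiplicity vanishes by the grading.
For even $j$, let $m_\pm$ be the multiplicity of $Y^\pm$ in $X_j\otimes Y^+$.
Then $m_++m_-=\dim\Hom(Y,X_j\otimes Y)=1$.
Let $\langle\cdot,\cdot\rangle$ be the form on $K_0(\cN)$ for which the simple objects are orthonormal.
Since $X_j$ is self-conjugate, (2) gives
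$$m_+-m_-=\langle[X_j][Y^+],w\rangle=\langle[Y^+],[X_j]w\rangle=U_j(0)=(-1)^{j/2}.\qedhere$$
\end{proof}

\subsection{Constructions}
We now build graded $\cT$-algebras one of whose two summands is contractible.
The inductive limits below are analogues of product type actions of compact groups,
which invert a representation in equivariant $K$-theory \cite{HR}.

\begin{proposition}\label{exist}
In each of the following cases, there is a nuclear graded $\cT$-algebra $E$ such that $E_1$ is contractible
and $E_0$ is $KK$-equivalent to $P$:
\begin{itemize}
\item[$(1)$] $n\equiv2 \bmod 4$ and $P=\C$.
\item[$(2)$] $n\equiv0\bmod 4$ and $P=M_{2^\infty}$.
\item[$(3)$] $n\equiv0\bmod 4$ and $P=\cO_{n/4+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
All the algebras we construct are in the bootstrap class, and we are free to suspend them and to reverse their grading.
By the universal coefficient theorem \cite{RS}, it suffices to find $E$ with $K_0(E)=0$ and $K_1(E)\cong K_0(P)$,
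the latter group being concentrated in one of the two summands.

By Lemma \ref{cone}, (1) and Lemma \ref{D}, (1),
$$K_0(C(F))=\ker F_*=(1-[\sigma])K_0(\cM),\qquad K_1(C(F))=\coker F_*\cong\Z.$$
The cokernel is generated by $[Y^+]=-[Y^-]$.
It is concentrated in one summand, so $[X]$ acts on it by $0$, and $[X_j]$ acts on it by $U_j(0)$.

(1). Here $k/2$ is even, and $\Phi=Y\otimes\cdot$ is a morphism from $C(F)$ to itself.
It annihilates $K_0(C(F))$, because $[Y][\sigma]=[Y]$.
It acts on $K_1(C(F))$ by $U_{k/2}(0)=\pm1$.
Thus $E=C(F)[\Phi^{-1}]$ has $K_0(E)=0$ and $K_1(E)\cong\Z$.

(2). Here $k/2$ is odd.
In the model used in the proof of Lemma \ref{cone}, $\theta$ is an automorphism of $\K(F(H))$
that fixes the image of $\K(H)$ and the unitary $F(u)$.
It therefore defines an automorphism of the $\delta$-system $C(F)$.
This automorphism acts by $1$ on $K_0(C(F))$ and by $-1$ on $K_1(C(F))$.
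On the other hand, $[\sigma]$ acts by $-1$ on both groups, since $U_k(0)=-1$.
Consequently the morphism
$$\Phi=\Id\oplus(\sigma\otimes\theta(\cdot))$$
acts by $0$ on $K_0(C(F))$ and by $2$ on $K_1(C(F))$.
Thus $E=C(F)[\Phi^{-1}]$ has $K_0(E)=0$ and $K_1(E)\cong\Z[1/2]$.

(3). Since $Y$ is odd, $G(Z)=Z\otimes Y^+$ is a module functor $\cM^\#\to\cN$ that preserves the grading.
We claim that $G_*$ is surjective on $K_0$.
The module $\sigma\otimes Y^+$ has underlying object $Y$, and it is $Y^-$ by Lemma \ref{D}, (3).
So the image of $G_*$ contains $[F(X_{k/2})]$, and it contains $[F(X_{k/2-1})]$ by Lemma \ref{D}, (2).
The recursion $[F(X_{j-1})]=[X][F(X_j)]-[F(X_{j+1})]$ now proves the claim.
In particular $G$ is a morphism, $K_1(C(G))=0$, and $K_0(C(G))=I:=\ker G_*$.

We apply the snake lemma to the action of $[X]$ on
$$0\longrightarrow I\longrightarrow K_0(\cM)\longrightarrow K_0(\cN)\longrightarrow0.$$
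On $K_0(\cM)=\Z[t]/(U_{n-1})$, the cokernel of $[X]$ is $\Z$, and the kernel is generated by
$$v=\sum_{i=0}^{k/2}(-1)^i[X_{2i}].$$
The cokernel on $K_0(\cN)$ is a quotient of this copy of $\Z$.
It is infinite because $[X]w=0$, so the two cokernels are identified by $G_*$.
It also follows that the kernel on $K_0(\cN)$ has rank one, and hence equals $\Z w$.
Writing $G_*v=cw$, we have
$$2c=\langle v[Y^+],w\rangle=\langle[Y^+],vw\rangle=\frac k2+1=\frac n2.$$
Therefore $[X]$ is injective on $I$, and $I/[X]I\cong\Z w/\Z cw\cong\Z/(n/4)\Z$.
As $w$ is homogeneous, this group is concentrated in one summand.
The mapping cone $E$ of $X\otimes\cdot:C(G)^\#\to C(G)$ has the required $K$-theory.
\end{proof}

\subsection{Obstructions}
For even $n$, the pair of groups $(\Z,0)$ is a graded module over the fusion ring, with $[X]$ acting by $0$.
The second statement below shows that it is not realized when $4$ divides $n$.
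The mapping torus argument in its proof is the one that settles the case $n=4$ (cf. \cite[Section 4]{I04}).

\begin{proposition}\label{obst}
Let $E$ be a graded $\cT$-algebra.
\begin{itemize}
\item[$(1)$] If $n$ is odd, $[X]$ is a $KK$-equivalence between $E_0$ and $E_1$.
\item[$(2)$] If $4$ divides $n$ and $E_1$ is contractible, then $(n/4)1_{E_0}$ is divisible by every power of $2$ in $KK(E_0,E_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1). We have $U_{n-1}([X])=0$ and $U_{n-1}(0)=\pm1$.
Hence $[X]$ is invertible.

(2). Consider the object $Z=Y^+\otimes_\Gamma\overline{Y^+}$ of $\cT_0$.
The Frobenius reciprocity gives
$\Hom(X_j,Z)\cong\Hom_\Gamma(X_j\otimes Y^+,Y^+)$.
By Lemma \ref{D}, (3),
$$Z\cong X_0\oplus X_4\oplus\cdots\oplus X_{k-2},$$
with $n/4$ summands.
The restriction of $[X]^2$ to $E_0$ factors through $E_1$ and so vanishes.
Since $U_j(0)=1$ when $4$ divides $j$, we obtain
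\begin{equation}\label{Z}
[Z]=(n/4)1_{E_0}\quad\text{in } KK(E_0,E_0).
\end{equation}

On the other hand, $Y$ is odd.
Thus $\overline{Y^+}\otimes\cdot$ maps $\Mod(E_0)$ into the category of $\Gamma$-modules in $\Mod(E_1)$,
which is $\Mod(E_1\rtimes\Gamma)$, and $Y^+\otimes_\Gamma\cdot$ maps this category back into $\Mod(E_0)$.
These two functors are direct summands of compositions of $Y\otimes\cdot$ with induction and with restriction, respectively.
They therefore have $KK$-classes $f$ and $g$, and $gf=[Z]$.
In view of (\ref{Z}), it is enough to show that $2$ is invertible in $KK(E_1\rtimes\Gamma,E_1\rtimes\Gamma)$.

The associator of the subcategory generated by $\sigma$ is trivial.
Hence $\sigma$ is implemented by a cocycle action of $\Z/2\Z$ on $E_1\otimes\K$,
which we may replace by an action $\beta$ \cite{PR}.
Then $E_1\rtimes\Gamma$ is Morita equivalent to $D=(E_1\otimes\K)\rtimes_\beta\Z/2\Z$.
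The crossed product $(E_1\otimes\K)\rtimes_\beta\Z$ is contractible by the Pimsner--Voiculescu sequence.
It is isomorphic to the mapping torus of the dual automorphism $\hat\beta$ of $D$ \cite[Section 10.3]{Bl}.
Thus $1_D-[\hat\beta]$ is invertible.
From $(1_D-[\hat\beta])(1_D+[\hat\beta])=0$ we get $[\hat\beta]=-1_D$, and so $2\cdot1_D$ is invertible.
\end{proof}

\begin{example}
For $n=6$, the computation in Proposition \ref{exist}, (1) can be carried out in ordinary equivariant $K$-theory.
Let the symmetric group $S_3$ act on $\R$ by the sign character.
The $S_3$-equivariant $K$-groups of $C_0(\R)$ are the kernel and the cokernel of the restriction map
$R(S_3)\to R(\Z/3\Z)$, namely $\Z(1-\mathrm{sgn})$ and $\Z$.
The $S_2$-equivariant ones are $\Z(1-\mathrm{sgn})$ and $0$.
The two dimensional irreducible representation $V$ annihilates $1-\mathrm{sgn}$, and acts on the cokernel by $-1$.
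Let $D=C_0(\R)\otimes M_{2^\infty}$, where $S_3$ acts on $M_{2^\infty}$ by the product type action associated with $V$.
Then $D\rtimes S_2$ has trivial $K$-groups, while those of $D\rtimes S_3$ are $(0,\Z)$.
\end{example}

\section{Subalgebras of the Cuntz algebra $\cO_2$}
We say that a unital Kirchberg algebra $B$ \textit{occurs at index $\lambda$} if it is isomorphic to a unital subalgebra of $\cO_2$ of index $\lambda$.
The necessary conditions below hold for every principal graph.
The subalgebras that we construct are irreducible, with principal graph of type $A$.

\begin{theorem}\label{list}
Let $B$ be a unital Kirchberg algebra, and let $\lambda=4\cos^2(\pi/n)$ with $n\geq4$.
\begin{itemize}
\item[$(1)$] If $n$ is odd, $B$ occurs at index $\lambda$ if and only if $B\cong\cO_2$.
\item[$(2)$] If $n\equiv2\bmod4$, $B$ always occurs at index $\lambda$.
\item[$(3)$] If $n\equiv4\bmod8$, $B$ occurs at index $\lambda$ if and only if $2\cdot 1_B$ is invertible in $KK(B,B)$.
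\item[$(4)$] Let $n\equiv0\bmod8$.
If $B$ occurs at index $\lambda$, then $(n/4)1_B$ is divisible by every power of $2$ in $KK(B,B)$.
Conversely, $B$ occurs if $2\cdot 1_B$ is invertible, or if $B$ is $KK$-equivalent to $D\otimes\cO_{n/4+1}$ for a nuclear $C^*$-algebra $D$.
\end{itemize}
\end{theorem}

\begin{proof}
If $B$ occurs, we stabilize the inclusion and obtain a graded $\cT$-algebra with
$E_0=B\otimes\K$ and $E_1=\cO_2\otimes\K$.
Proposition \ref{obst} gives the necessary conditions in (1) and (4).
In (3), it shows that an odd multiple of $1_B$ is divisible by $2$ in the ring $KK(B,B)$,
and so $2\cdot1_B$ is invertible.

For the converse, it suffices to find a nuclear graded $\cT$-algebra with $E_1$ contractible and $E_0$ $KK$-equivalent to $B$.
Indeed, Proposition \ref{model} then embeds $B\otimes\K$ into $\cO_2\otimes\K$,
and Lemma \ref{corner} applies because $K_0(\cO_2)=0$.
In (1), we take the tensor product of $\cO_2$ with the regular module category.
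In the other cases, we take the tensor product of one of the algebras of Proposition \ref{exist} with $B$ or with $D$.
Here we use that $B\otimes M_{2^\infty}$ is $KK$-equivalent to $B$ when $2\cdot1_B$ is invertible.
This holds because it is the inductive limit of matrix algebras over $B$ under maps of class $2\cdot 1_B$.
\end{proof}

\begin{remark}
In (4), the Cuntz algebra $\cO_{n/4+1}$ occurs, while $\cO_{m+1}$ does not occur if the $2$-part of $m$ exceeds that of $n/4$.
So the power of $2$ in the constant $n/4$ is optimal.
We do not know whether the necessary condition in (4) is sufficient.
For example, we cannot decide whether $\cO_3$ occurs for $n=16$.
\end{remark}

We can now prove our main result.
Recall the set $\Lambda$ defined in (\ref{Lambda}).

\begin{theorem}\label{main}
For $\lambda>1$, the following are equivalent:
\begin{itemize}
\item[$(1)$] For any two stable Kirchberg algebras $A$ and $B$, there is an irreducible embedding $B\to A$ of index $\lambda$.
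\item[$(2)$] Every unital Kirchberg algebra is isomorphic to an irreducible unital subalgebra of $\cO_2$ of index $\lambda$.
\item[$(3)$] $\cO_\infty$ is isomorphic to a unital subalgebra of $\cO_2$ of index $\lambda$.
\item[$(4)$] $\lambda\in\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) implies (2) by Lemma \ref{corner}, and (2) implies (3) trivially.
Assume (3) with $\lambda<4$.
Then $\lambda=4\cos^2(\pi/n)$ for some $n\geq4$.
Since $KK(\cO_\infty,\cO_\infty)=\Z$, Theorem \ref{list} forces $n\equiv2\bmod4$.
Thus (4) holds.

Assume (4).
If $\lambda\geq4$, then (1) follows from Theorem \ref{free}.
Otherwise, let $E$ be as in Proposition \ref{exist}, (1).
The even and odd summands of $(E\otimes B)\oplus(E^\#\otimes A)$ are $KK$-equivalent to $B$ and $A$ respectively.
Proposition \ref{model} and the Kirchberg--Phillips theorem give (1).
\end{proof}

Every nuclear $C^*$-algebra is $KK$-equivalent to a unital Kirchberg algebra (see \cite[Section 8.4]{Ro}).
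Hence we get the following variant of the reduction of the UCT problem in \cite{BS}.

\begin{corollary}
All separable nuclear $C^*$-algebras satisfy the universal coefficient theorem
if and only if all irreducible unital subalgebras of $\cO_2$ of index $3$ do.
\end{corollary}

The Frobenius--Perron dimension gives a character of the fusion ring, but an action on $\cO_\infty$ need not use this character.
The constructions of Section 4 show that another one can be realized.

\begin{corollary}
Let $\delta=2\cos\frac{\pi}{4m+2}$ with $m\geq1$.
Then the fusion category $\cT$ acts outerly on every stable Kirchberg algebra.
In particular, a fusion category acting outerly on $\cO_\infty\otimes\K$ need not have a fiber functor,
and the squares of the dimensions of its objects need not be integers.
\end{corollary}

\begin{proof}
Let $B$ be a stable Kirchberg algebra, and let $E$ be as in Proposition \ref{exist}, (1).
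The category $\cT$ acts on $(E_0\oplus E_1)\otimes B$, which is $KK$-equivalent to $B$.
We apply Theorem \ref{quoted}, (1) to this action, stabilize, and use the Kirchberg--Phillips theorem.
For $m\geq2$, the number $d(X)^2=\delta^2$ lies strictly between $3$ and $4$.
\end{proof}

\end{document}
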